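\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,hyperref,fullpage,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Rectifiability of collapsed spaces with the measure contraction property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an infinitesimally Hilbertian $\MCP(K,N)$ space with positive and finite $n$-densities is $n$-rectifiable if $n<4$ or if $n$ is close enough to $N$. The bound $4$ is optimal. For such spaces, this relaxes the requirement $n=N$ in \cite{Li}.
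\end{abstract}

\maketitle

\section{Introduction}

The measure contraction property $\MCP(K,N)$ of Ohta \cite{ohta} and Sturm \cite{sturm} is a weak synthetic way to say that Ricci curvature is at least $K$ and dimension is at most $N$. Unlike the curvature-dimension condition $\CD(K,N)$, it allows sub-Riemannian geometry. The basic example is the Heisenberg group $\H$, which satisfies $\MCP(0,5)$ \cite{juillet}, has Hausdorff dimension $4$, and is not rectifiable.

One would like to know which extra assumptions exclude such behavior. $\RCD(K,N)$ spaces are rectifiable by Mondino--Naber \cite{MN}, whose proof rests on a splitting theorem that fails in $\H$. Magnabosco--Mondino--Rossi \cite{MMR} considered spaces with unique tangents and positive, finite $n$-densities. They proved rectifiability under $\CD(K,N)$ when $n<5$, and under $\MCP(K,N)$ when $n=N$. Li \cite{Li} then dispensed with unique tangents in the second result: \emph{if an $\MCP(K,N)$ space has finite upper $N$-density almost everywhere, then $N\in\N$ and the space is $N$-rectifiable.} We show that for infinitesimally Hilbertian spaces, a class that includes $\H$, the exponents $n$ and $N$ need not agree.

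We write $\Theta^n_*(x)$ and $\Theta^{n*}(x)$ for the lower and upper limits of $\m(B(x,r))/r^n$ as $r\to0$.

\begin{theorem}\label{th:four}
Let $(X,d,\m)$ be an infinitesimally Hilbertian $\MCP(K,N)$ space, with $K\in\R$ and $N\in(1,\infty)$ arbitrary, and suppose that for some real $n$
\begin{align}
0<\Theta^n_*(x)\le\Theta^{n*}(x)<\infty,\qquad \m\text{-a.e. }x\in X. \label{eq:density}
\end{align}
If $n<4$, then $n\in\N$ and $X$ is $n$-rectifiable. More generally, if $U$ is a $k$-dimensional Cheeger chart of $X$, then either $n=k$ and $U$ is $n$-rectifiable, or $k\ge2$ and $n\ge k+2$.
\end{theorem}

\begin{theorem}\label{th:gap}
For every $N_0$ there is $\epsilon>0$ with the following property. If $X$ is an infinitesimally Hilbertian $\MCP(K,N)$ space with $1<N\le N_0$, and $\Theta^{n*}<\infty$ a.e.\ for some $n>N-\epsilon$, then $X$ is $\lfloor N\rfloor$-rectifiable.
\end{theorem}

Theorem \ref{th:four} is sharp for every $k\ge2$. The group $\H\times\R^{k-2}$ satisfies $\MCP(0,k+3)$ \cite{rizzi}, is unrectifiable, and has a $k$-dimensional chart and $n=k+2$. The theorem also fails if $\MCP$ is weakened to a Poincar\'e inequality, since Laakso's spaces \cite{laakso} have $k=1$ and any $n>1$. See \cite{EBLD} for sub-Riemannian examples of non-integer dimension.

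The statement one would most like is that $n>N-1$ suffices in every $\MCP(K,N)$ space, which $\H$ shows would be optimal. We fall short of it in two ways. Our $\epsilon$ comes from compactness, and we assume infinitesimal Hilbertianity, which \cite{Li} does not need when $n=N$.

Li's proof uses that geodesics from a point fill up small balls. This need not happen when $n<N$, so we work on tangents instead. A tangent fibers over $\R^k$, and straight lines lift uniquely to measure preserving flows. If $k<n<k+2$, the fibers are connected and one-dimensional. If the flows commute, a recurrence argument makes them isometries on a further tangent, and the fibers must be points. If they do not, the fibers are copies of $\R$ and translation along them is an isometry. The Laplacian comparison then makes the connection too regular for the fibers to have dimension below $2$. Theorem \ref{th:gap} is reduced to Li's theorem by showing that the chart dimension cannot increase in a limit.

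Several of our tools adapt known ones, and we include proofs of the forms we need. The Laplacian comparison is due to Gigli \cite{gigli}, and Deng \cite{deng} proved non-branching for $\RCD$ spaces. Lines in tangents appear in \cite{CKS}. Lemma \ref{l:stable} follows the stability theory of \cite{AH}; see \cite{NRV} for $\MCP$ spaces. Lemma \ref{l:flow}(f) is an excess estimate in the style of \cite{AG,CN}. In Section \ref{s:eikonal} we use Simon's scaling method \cite{simon} and the Busemann function argument of Cheeger--Gromoll \cite{CG}.

\subsection{Preliminaries}

All spaces are complete, separable and have more than one point, and measures are locally finite with full support. We put $d_p=d(p,\cdot)$. A Borel set $U$ is \emph{$n$-rectifiable} if $\m|_U\ll\cH^n$ and countably many Lipschitz images of subsets of $\R^n$ cover almost all of $U$.

Lowering $K$ weakens $\MCP(K,N)$, so we assume $K\le0$. Let $\beta_t(r)=t\big(\sinh(t\kappa r)/\sinh(\kappa r)\big)^{N-1}$, where $\kappa^2=-K/(N-1)$, and $\beta_t=t^N$ if $K=0$. The condition $\MCP(K,N)$ asks that for all $p$ and $A$ with $0<\m(A)<\infty$ there is a measure $\Pi$ on geodesics $\gamma:[0,1]\to X$ starting at $p$ such that
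$$(e_1)_*\Pi=\m|_A,\qquad (e_t)_*\big(\beta_t(d(p,\gamma_1))\,\Pi\big)\le\m\quad(0\le t\le1),$$
where $e_t(\gamma)=\gamma_t$. Such spaces are proper and geodesic. They satisfy the Bishop--Gromov inequality: $\m(B(x,r))/v_{K,N}(r)$ is non-increasing, where the model volume satisfies $v_{K,N}(r)\sim r^N$ as $r\to0$. The condition is stable under pointed measured Gromov--Hausdorff limits \cite{ohta}, which is how limits of spaces are always meant.

By \cite{EB,cheeger}, countably many \emph{charts} cover almost all of $X$. A $k$-dimensional chart is a set $U$ of positive measure with a Lipschitz map $\phi:X\to\R^k$ such that each Lipschitz $f$ has, at a.e.\ $x\in U$, a unique expansion
$$f(y)=f(x)+\xi\cdot(\phi(y)-\phi(x))+o(d(x,y)).$$
Charts can be built from countably many distance functions \cite{keith}, and $\phi_*(\m|_U)\ll\mathcal L^k$ \cite{DMR}. We call $X$ \emph{infinitesimally Hilbertian} if the pointwise Lipschitz constant $\Lip(\xi\cdot\phi)(x)$ is a Euclidean norm of $\xi$ for a.e.\ $x\in U$, in every chart. This agrees with the definition in \cite{gigli}: contracting small balls to a Lebesgue point shows that $\Lip f$ is the minimal weak upper gradient. We write $|\nabla f|=\Lip f$, and $\nabla f\cdot\nabla g$ for the inner product.

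The Laplacian $\Delta f$ is the functional $\zeta\mapsto-\int\nabla f\cdot\nabla\zeta\,d\m$ on compactly supported Lipschitz functions. An upper bound $\Delta f\le h$ is preserved by taking minima and by weak limits in $H^1_{loc}$. For Lipschitz $f$ and locally bounded $h$, it makes $\Delta f$ a Radon measure, whose mass is estimated by testing with a cutoff. On doubling geodesic spaces with a $(1,1)$-Poincar\'e inequality we use standard elliptic theory \cite{BB}: solvability of the Dirichlet problem, the Sobolev and Caccioppoli inequalities, the interior $L^1$ to $C^\alpha$ estimate for harmonic functions, and the weak Harnack inequality for non-negative superharmonic functions. The constants depend only on the doubling and Poincar\'e constants.

\subsection{AI use disclosure}
The arguments and the text of this paper were produced by Claude, an AI model. They have not been checked by a human.

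\section{Proof of main theorems}

From now on all spaces are infinitesimally Hilbertian and satisfy a measure contraction property.

\subsection{Distance functions}

\begin{lemma}\label{l:dist}\leavevmode
\begin{enumerate}
\item $\Delta d_p\le c(d_p)$ on $X\setminus\{p\}$, where $c(r)=(\partial_t\beta_t(r)|_{t=1}-1)/r$. If $K=0$, then $c(r)=(N-1)/r$.
\item A locally Lipschitz function with $|\nabla f|\le1$ a.e.\ is locally $1$-Lipschitz.
\item If $f$ is Lipschitz, $|\nabla f|=1$ and $\Delta f\le C$ near $\bar B(y,r)$, then $\min_{\bar B(y,r)}f=f(y)-r$.
\item Geodesics do not branch. If $K=0$, then $X$ satisfies a $(1,1)$-Poincar\'e inequality with constants depending only on an upper bound for $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\zeta\ge0$ be Lipschitz and supported in a ball $A$. Then $\int(\beta_t\,\zeta(\gamma_t)-\zeta(\gamma_1))\,d\Pi\le0$. For every $a\in\R$, the slope of $d_p+a\zeta$ along $\gamma$ at $\gamma_1$ is at most $\Lip(d_p+a\zeta)(\gamma_1)$. Letting $a\to0^\pm$ shows that for a.e.\ $\gamma$ the slope of $\zeta$ there is $\nabla d_p\cdot\nabla\zeta$. Dividing by $1-t$ and letting $t\to1$ gives $\Delta(d_p^2/2)\le\partial_t\beta_t(d_p)|_{t=1}$, which implies (a).

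(b) Contract a small ball to a nearby point. Almost every geodesic spends no time in the null set where $\Lip f>1$.

(c) Let $\lambda<\lambda'<1$. If $f+\lambda d_y$ attains its minimum over $\bar B(y,r)$ at a point $y'\in B(y,r)$, then $g=f+\lambda'd_{y'}$ has a strict minimum there. Testing with $\zeta=(g(y')+h-g)_+$ gives $(1-\lambda')\m(\zeta>0)\le Ch\,\m(\zeta>0)$, which is false for small $h$. So the minimum is attained on the sphere. Now let $\lambda\to1$.

(d) Suppose two geodesics of length $L$ from $p$ agree up to length $\tau>0$ and end at $q_1\ne q_2$. Put $F_i=d_p+d_{q_i}-L\ge0$, $H=h+F_1+F_2$ with $0<h<1$, and $s=L-\tau/2-d_{q_2}$. Let $\chi$ be $s_+^m$ times a cutoff that vanishes near $q_1,q_2$ and equals $1$ near the compact set $\{F_1=F_2=0\}$. Then $\chi$ also vanishes near $p$. Fix $M>N$. Below, $C$ is independent of $h$ and $m$.

Let $F$ be $F_1+2F_2$ or $2F_1+F_2$, and test $\Delta F\le C$ with $\chi^2(h+F)^{-M}$. Young's inequality bounds $\int\chi^2H^{-M-1}|\nabla F|^2$, and the two choices of $F$ together give
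$$\int\chi^2H^{-M-1}(|\nabla F_1|^2+|\nabla F_2|^2)\le C\int\chi^2H^{-M}+C\int|\nabla\chi|^2H^{1-M}.$$
Since $|\nabla F_i-\nabla d_p|=1$, we have $\nabla d_p\cdot\nabla F_i=\frac12|\nabla F_i|^2$. Hence $|\nabla d_{q_2}\cdot\nabla H|\le C(|\nabla F_1|^2+|\nabla F_2|^2)$. Testing $\Delta d_{q_2}\le C$ with $\chi^2H^{-M}$ therefore gives
$$\int\frac{2m}{s}\chi^2H^{-M}\le C\int\chi^2H^{-M}+Cm^2\int\frac{\chi^2}{s^2}H^{1-M}+O(1),$$
where $O(1)$ comes from the cutoff and is bounded as $h\to0$. Take $m\ge\max(CL,M+1)$. The first term on the right is absorbed by the left. The second is absorbed where $H\le s/(2Cm)$, and its integrand is bounded elsewhere. Thus $\int\chi^2H^{-M}$ stays bounded as $h\to0$. But $H\le5h$ on the $h$-ball about the common point at length $\tau$, and this ball has measure $\gtrsim h^N$. This is a contradiction.

Contracting balls with $t\to1$ shows that a.e.\ $y$ is an interior point of a geodesic from $x$, and so is joined to $x$ by only one geodesic. Contractions to $x$ and to $y$ thus use the same geodesics, which yields the Poincar\'e inequality \cite{renesse}.
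\end{proof}

\subsection{Tangents}

On a convergent sequence of spaces, we say $g_j\to g$ \emph{strongly} if $g_j\m_j\to g\m$ and $g_j^2\m_j\to g^2\m$ weakly.

\begin{lemma}\label{l:stable}
Let $X_j$ be $\MCP(K_j,N_j)$ spaces converging to $Y$, with $K_j\to0$ and $N_j\to N>1$. Then $Y$ is again infinitesimally Hilbertian. Let $f_j\to f$ locally uniformly on a ball. Suppose that the $f_j$ are uniformly Lipschitz and the measures $|\Delta f_j|$ are locally uniformly bounded, or that $K_j=0$ and the $f_j$ are harmonic. Then $|\nabla f_j|\to|\nabla f|$ strongly and $\Delta f_j\to\Delta f$ weakly.
\end{lemma}

\begin{proof}
Let $G\in L^2_{loc}$ be a weak limit of $|\nabla f_j|$. In the harmonic case, the estimate $\osc_Bf\le Cr\fint_{2B}G$ on balls of radius $r$ is inherited from the $f_j$. So in both cases $f\in H^1_{loc}$, and $f$ is differentiable a.e.\ by Stepanov's theorem \cite{BRZ}.

We claim $G\ge\Lip f$. Suppose $x$ is a Lebesgue point of $G$ where $f$ is differentiable and $L:=\Lip f(x)=G(x)+2\eta$ with $\eta>0$. After changing the sign of $f$ if needed, there are points $x'$ with $r=d(x,x')\to0$ at which $E=Ld_x-f+f(x)$ is $o(r)$. Also $E\ge-o(r)$ on $B(x,2r)$. For fixed small $\epsilon$, the function $\zeta=(\epsilon r-E-\eta d_{x'})_+$ on $B(x',r/2)$ has compact support, is at most $2\epsilon r$, and is at least $\epsilon r/2$ on $B(x',c\epsilon r)$. Test the bound on $\Delta d_x$ in $X_j$ with the square of the corresponding function, and let $j\to\infty$. We get
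$$2\int\zeta\,(L-G-\eta)\le\frac Cr\int\zeta^2\le2C\epsilon\int\zeta.$$
As $r\to0$ this gives $\eta\le C\epsilon$, which is false for small $\epsilon$.

Conversely, let $\chi$ be a cutoff. By \cite{AGS,DGP} there is a Lipschitz function $g$ on a space containing all $X_j$ and $Y$ that is $\epsilon$-close to $f$ in $L^2(\operatorname{supp}\chi)$ and whose asymptotic Lipschitz constant satisfies $\int\chi(\Lip_ag)^2d\m\le\int\chi(\Lip f)^2d\m+\epsilon$. If $f$ is Lipschitz, truncation makes $g$ uniformly close to $f$. Testing $\Delta f_j$ with $\chi(f_j-g)$ shows that $\int\chi\nabla f_j\cdot\nabla(f_j-g)$ is $O(\epsilon)$ in the limit. Since $\Lip_ag$ is upper semicontinuous, $\limsup\int\chi|\nabla f_j|^2\le\int\chi(\Lip f)^2$. With the claim, this is strong convergence.

Applied to linear combinations of distance functions, it gives the parallelogram law on $Y$. Finally, applying the claim to $f_j+a\zeta$ with $\zeta$ Lipschitz and $a\to0^\pm$ gives $\int\nabla f_j\cdot\nabla\zeta\to\int\nabla f\cdot\nabla\zeta$.
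\end{proof}

A \emph{$k$-model} is an $\MCP(0,N)$ space $Y$ with a global chart $\phi:Y\to\R^k$ whose components are harmonic and have orthonormal gradients. Then $\phi$ is $1$-Lipschitz. We regard $\nabla f$ as $\R^k$-valued and write $\partial_vf=v\cdot\nabla f$, so that $\int\partial_v\zeta\,d\m=0$ for compactly supported Lipschitz $\zeta$. Functions $c+\xi\cdot\phi$ are called \emph{affine}. The model is \emph{flat} if $\phi$ is an isometry onto $\R^k$.

\begin{lemma}\label{l:tangent}
Limits of $k$-models are $k$-models. At a.e.\ point of a $k$-dimensional chart $U$ of $X$, every tangent is a $k$-model. If at a.e.\ point all these models are flat, then $U$ is $k$-rectifiable.
\end{lemma}

\begin{proof}
We may assume that $\phi$ consists of distance functions. Let $x$ be a density point of $U$ and a Lebesgue point of the Gram matrix of $\phi$, with $|\Delta\phi|(B(x,r))=O(\m(B(x,r)))$. After a linear change, the Gram matrix at $x$ is the identity. By Lemma \ref{l:stable}, blowups of $\phi$ are harmonic with orthonormal gradients. Strong convergence also preserves the vanishing of the Gram determinant of $(\phi,d_p)$, so these gradients span. The same argument applies to limits of models.

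If all the tangents at $x$ are flat, then $\liminf_{y\to x}|\phi(y)-\phi(x)|/d(x,y)>0$. So almost all of $U$ splits into countably many sets on which $\phi$ is biLipschitz, and $\m|_U\ll\cH^k$ by \cite{DMR}.
\end{proof}

\begin{lemma}\label{l:flow}
Let $Y$ be a $k$-model, $Z_x=\phi^{-1}(x)$ and $Z=Z_0$.
\begin{enumerate}
\item For $y\in Y$ and $w\in\R^k$ there is a unique point $\Phi_wy\in Z_{\phi(y)+w}$ at distance $|w|$ from $y$. It depends continuously on $w$, $y$ and the model. For unit $v$, $\Phi_{tv}$ is a flow along geodesic lines, which we call $v$-lines. The map $(x,z)\mapsto\Phi_xz$ is a homeomorphism $\R^k\times Z\to Y$. In particular $Z$ is connected and locally connected, and $Y$ is flat if $Z$ is a point.
\item There are Radon measures $\nu_x$ on $Z_x$ with $\m=\int\nu_x\,dx$ and $(\Phi_w)_*\nu_x=\nu_{x+w}$. Moreover $\nu_x(B(y,r))\approx r^{-k}\m(B(y,r))$ for $y\in Z_x$.
\item If $k=1$, then $Y$ is flat.
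\item Let $f=g\circ\phi$ near $y$, with $f\in H^1$ continuous. If $\Delta f$ is a Radon measure (resp.\ zero), then so is $\Delta g$ near $\phi(y)$.
\item A Lipschitz map $Y\to Y$ that commutes with every $\Phi_w$ is $1$-Lipschitz.
\item If $F\ge0$ is Lipschitz and $\Delta F\le A$ on $B(y,2r)$, where $A\ge0$, then $F\le C_\epsilon(F(y)+Ar^2)$ on all but an $\epsilon$-fraction of $B(y,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Existence is Lemma \ref{l:dist}(c) for $\pm v\cdot\phi$. Two choices of $\Phi_wy$ would give geodesics from $\Phi_{-w}y$ that branch. The other statements follow from uniqueness and properness.

(b) Let $v$ be a unit vector and $f\ge0$ continuous with compact support. For $s\ge0$ put
$$f_j(s,y)=\sup_{y'}\big(f(y')-j|s-\tau|-j(d(y',y)-\tau)\big)_+,\qquad\tau=v\cdot(\phi(y)-\phi(y')).$$
These Lipschitz functions decrease to $f(\Phi_{-sv}y)$, and $f_j(s+h,y)\ge f_j(s,\Phi_{-hv}y)$ for $h>0$. So for every bounded $\rho\ge0$,
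\begin{align}
\frac d{ds}\int\rho f_j\,d\m\ge-\int\rho\,\partial_vf_j\,d\m.\label{eq:transport}
\end{align}
Taking $\rho=1$ and both signs of $v$ shows that $\Phi_w$ preserves $\m$. Averaging over $|w|\le1$ then gives $\m(S\cap\phi^{-1}A)\le C_S\mathcal L^k(A)$ for compact $S$. So $\phi_*(f\m)$ has a bounded density $\bar f$. It is continuous, because $\bar f(\cdot-w)=\overline{f\circ\Phi_{-w}}$ converges to $\bar f$ in $L^\infty$ as $w\to0$. Define $\int f\,d\nu_x=\bar f(x)$. The last claim follows from doubling, since $\Phi_w$ moves points by $|w|$.

(c) Take $v=1$ and $\rho=1-\partial_vd_p\in\{0,2\}$. Away from $p$, the right side of \eqref{eq:transport} is at least $-C\int f_j$. Hence $\rho\circ\Phi_s\ge\rho-Cs$ a.e., locally off the line through $p$. So $d_p$ is concave on almost every other line. As $d_p$ is proper, there is no other line.

(d) By (b), $\partial_vf$ is the $L^2$ derivative of $f$ along the flow, so $\nabla f=\nabla g\circ\phi$. For compactly supported Lipschitz $\zeta$ we have $\nabla\bar\zeta=\overline{\nabla\zeta}$, and so $\int\nabla f\cdot\nabla\zeta\,d\m=\int\nabla g\cdot\nabla\bar\zeta\,dx$. Fix a cutoff $\zeta_0$ at $y$. Every test function $\eta$ supported near $\phi(y)$ equals $\bar\zeta$ for $\zeta=\zeta_0\cdot(\eta/\bar\zeta_0)\circ\phi$.

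(e) Its composition with $d_p$ is $1$-Lipschitz on all $v$-lines. Apply Lemma \ref{l:dist}(b).

(f) Apply the weak Harnack inequality to $F+A(4r^2-|\phi-\phi(y)|^2)$.
\end{proof}

\subsection{The eikonal equation}\label{s:eikonal}

Until the end of Section \ref{s:four}, fix $N$, $k\ge2$ and $k+1\le n<k+2$. Let $\cM$ be the class of $k$-models with $C_0^{-1}r^n\le\m(B(y,r))\le C_0r^n$ for all $y,r$, where $C_0$ is fixed. Our goal is to show that $\cM$ is empty. It is compact under pointed convergence, and the fibers of its members are Ahlfors $(n-k)$-regular and unbounded. A \emph{family} is a subclass closed under rescaling and under limits with arbitrary base points.

Fix $n-k<\sigma<\sigma'<2$ and put
$$\Omega_f(y,r)=\min_{a\text{ affine}}\fint_{B(y,r)}|f-a|.$$
Note that $\fint_{B(y,r)}|a|\approx|a(y)|+r|\nabla a|$ for affine $a$. A unit vector $v$ is \emph{rigid} for a family $\cF$ if every harmonic function $u$ on a member $Y$ of $\cF$ with
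\begin{align}
\partial_vu=0,\qquad\sup_{y\in Y,\ R\ge1}R^{-\sigma'}\Omega_u(y,R)<\infty\label{eq:growth}
\end{align}
is affine.

\begin{proposition}\label{p:eikonal}
Let $W\subset\R^k$ be a subspace whose unit vectors are all rigid for $\cF$. Let $f$ be locally Lipschitz on an open subset of $Y\in\cF$. If $|\nabla f|=1$, $\nabla f\in W$ and $\Delta f$ is a Radon measure, then $f$ is locally a function of $\phi$.
\end{proposition}

\begin{proof}
\emph{Step 1. It suffices to show $\int_S\Omega_f(\cdot,r)\,d\m=O(r^\sigma)$ for compact $S$.} Indeed, since $\sigma>n-k$, this implies that for a.e.\ $x$
\begin{align}
\sum_{i\ge i_0}2^{i(n-k)}\int_S\Omega_f(\cdot,2^{-i})\,d\nu_x<\infty.\label{eq:sum}
\end{align}
Affine functions are constant on $Z_x$, and $\Omega_f(y,r)\le C\Omega_f(y',2r)$ when $d(y,y')<r$. So telescoping the best affine approximations gives, for a ball $B$ of radius $2^{-m}$ centered in $Z_x$,
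$$\osc_{B\cap Z_x}f\le C\sum_{i\ge m-3}2^{i(n-k)}\int_{CB}\Omega_f(\cdot,2^{-i})\,d\nu_x.$$
Summing over a cover with bounded overlap gives a tail of \eqref{eq:sum}. Thus $f$ maps almost every fiber to a null set. As $f$ is continuous and $Z$ is locally connected, $f$ is locally a function of $\phi$.

\emph{Step 2. There is $C_1$ such that, if $u$ is harmonic on $B(y,1)\subset Y\in\cF$ and $\partial_vu$ is constant for some unit $v\in W$, then $\Omega_u(y,r)\le C_1r^{\sigma'}\Omega_u(y,1)$ for $r\le1$.} Otherwise there are such $u_j$ with $\Omega_{u_j}(y_j,1)=1$ and $\Omega_{u_j}(y_j,r_j)\ge jr_j^{\sigma'}$. Let $\delta(y)=1-d(y,y_j)$, and maximize $\delta(y)^{n+\sigma'}r^{-\sigma'}\Omega_{u_j}(y,r)$ over $r_j\le r\le\delta(y)$. The maximum is at least $j$, while $\Omega_{u_j}(y,r)\le Cr^{-n}$. So $\delta(y)/r\to\infty$ at the maximizers. Rescale the maximizing ball to radius $1$, subtract the best affine approximation, and normalize $\Omega$ to be $1$. A subsequence converges to a non-affine harmonic function on a member of $\cF$. By maximality it satisfies \eqref{eq:growth} after subtracting an affine function. This contradicts rigidity.

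\emph{Step 3.} Fix $\lambda<\frac12$ with $C_1\lambda^{\sigma'}<\frac12\lambda^\sigma$. We claim there are $\theta_0,C>0$ such that every $f$ as in the statement satisfies
\begin{align}
\Omega_f(y,\lambda r)\le\tfrac12\lambda^\sigma\Omega_f(y,r)+Cr^{2-n}|\Delta f|(B(y,r))\label{eq:decay}
\end{align}
whenever $\bar B(y,r)$ lies in its domain and $\Omega_f(y,r)\le\theta_0r$. Otherwise there are counterexamples on unit balls $B_j$ with $\theta_j=\Omega_{f_j}(y_j,1)\to0$ and $|\Delta f_j|(B_j)=o(\theta_j)$. Let $g_j=(f_j-a_j)/\theta_j$, where $a_j$ is the best affine approximation, and let $u_j$ be the harmonic replacement of $g_j$ in $B_j$. Testing with truncations of $g_j-u_j$ gives
$$\int_{\{|g_j-u_j|<s\}}|\nabla(g_j-u_j)|^2\le s\,|\Delta g_j|(B_j),\qquad s>0.$$
By the Sobolev inequality, $g_j-u_j\to0$ in $L^1$, and then $\nabla(g_j-u_j)\to0$ in measure. A subsequence of $u_j$ converges to a harmonic $u$ with $\Omega_u(y,1)\le1$ and $\Omega_u(y,\lambda)\ge\frac12\lambda^\sigma$. Now $\nabla a_j+\theta_j\nabla g_j$ is a unit vector of $W$. So $\nabla a_j$ subconverges to a unit $v\in W$, and $\nabla a_j\cdot\nabla g_j+\frac12\theta_j|\nabla g_j|^2$ is constant. By Lemma \ref{l:stable}, $\partial_vu$ is constant, contrary to Step 2.

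\emph{Step 4. If $f$ is also harmonic, it is locally affine.} Suppose first that $\liminf_{r\to0}\Omega_f(y,r)/r=0$. Iterating \eqref{eq:decay} gives $\Omega_f(\cdot,r)\le Cr^\sigma$ near $y$. By Step 1 and Lemma \ref{l:flow}(d), $f=g\circ\phi$ near $y$, with $g$ harmonic and $|\nabla g|=1$. So $f$ equals an affine function $a$ near $y$.

Suppose next that $f$ is defined on all of $Y$, and let $y$ be a point of differentiability, with $f(y)=0$. By Lemma \ref{l:dist}(c) for $\pm f$, there is a line $\ell$ through $y$ with $f(\ell_t)=t$. Near $y$ it is a $\nabla a$-line, hence everywhere by non-branching. The Busemann functions $b^\pm=\lim_{T\to\infty}(d(\cdot,\ell_{\pm T})-T)$ are superharmonic. Their sum is non-negative and vanishes at $y$, so it is zero. Both $f$ and $a$ lie between $-b^+$ and $b^-$, so $f=a$.

In general, this shows that every blowup of $f$ at every point is affine. So the first case applies everywhere.

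\emph{Step 5.} Now \eqref{eq:decay} holds without the smallness assumption, for a larger $C$. Indeed, counterexamples with $\theta_j\ge\theta_0$ and $|\Delta f_j|(B_j)\to0$ would converge to a non-affine harmonic solution on a ball, contrary to Step 4. The last term of \eqref{eq:decay} has integral $O(r^2)$ over $y\in S$. Iterating and integrating gives the bound required in Step 1.
\end{proof}

\subsection{Commuting flows}

We call a model \emph{commutative} if $\Phi_w\Phi_{w'}=\Phi_{w+w'}$ for all $w,w'$.

\begin{proposition}\label{p:isometry}
Let $\cF$ be a family of commutative models for which $v$ is not rigid. Then on some member of $\cF$ all the maps $\Phi_{tv}$ are isometries.
\end{proposition}

\begin{proof}
Let $u$ be a non-affine harmonic function on $Y\in\cF$ satisfying \eqref{eq:growth}. Write $t=v\cdot\phi$, and let $\phi'$ be the component of $\phi$ orthogonal to $v$. We identify $\Lambda=\{t=0\}$ with the set of $v$-lines $\ell$, parametrized by $t$, so that $\m=dt\otimes\bar\m$. A function is \emph{invariant} if it is constant on $v$-lines. By commutativity, the gradient of an invariant function is invariant.

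\emph{Step 1. An invariant cutoff.} By Lemma \ref{l:flow}(d) and Liouville's theorem, $u$ is not a function of $\phi$. So the image of $(\phi,u)$ has interior. Cover a bounded set $S$ by $r$-balls $B$ with bounded overlap. Since $\osc_Bu\le Cr\fint_{2B}|\nabla u|$,
$$\int_{\R^{k+1}}\cH^1_\infty\big(S\cap(\phi,u)^{-1}(\xi)\big)\,d\xi\le Cr^{k+1}\sum_B\osc_Bu=O(r^{k+2-n})\to0.$$
So some level set of $(\phi,u)$ is non-empty and totally disconnected. After adding constants, it is the zero set of $|\phi'|+|u|$ in $\Lambda$. Hence there is a bounded open $O\subset\Lambda$ meeting this set, with $|\phi'|+|u|\ge\delta>0$ on $\partial O$. Define the invariant function $\psi$ to be $(1-(|\phi'|+|u|)/\delta)_+$ on $\R\times O$ and $0$ elsewhere.

Let $y\in\R\times\bar O$. By \eqref{eq:growth}, $u$ is within a constant of an affine function on $B(y,4)$. By commutativity and compactness of $\bar O$, also $|u(\Phi_wy)|\le C$ for $|w|\le1$. This bounds the affine function, so $|u|\le C$ on $B(y,4)$, uniformly in $y$. Thus there is $\alpha>0$ such that all balls $B$ of radius $r\le1$ satisfy
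\begin{align}
\osc_B\psi\le Cr^\alpha,\qquad r^2\fint_B|\nabla\psi|^2\le Cr^{2\alpha}.\label{eq:holder}
\end{align}

\emph{Step 2. For $0<a<b$ there is $c>0$ such that}
\begin{align}
\psi(p)\ge b,\quad\psi(y)\le a\quad\Longrightarrow\quad d(p,y)^2\ge(t(y)-t(p))^2+c.\label{eq:barrier}
\end{align}
Replacing $v$ by $-v$ if needed, assume $t(y)\ge t(p)$. Put $\rho=d_p$ and $E=\rho-t+t(p)\ge0$. It suffices to bound $\rho E$ from below at $y$. Fix $a<a'<b'<b$. Let $\chi$, with values in $[0,1]$, be a Lipschitz function of $\psi$ that equals $1$ on $\{\psi\le a'\}$ and $0$ on $\{\psi\ge b'\}$. In any model, $E$ vanishes only on the $v$-line through $p$. So by \eqref{eq:holder} and compactness of $\cM$, there is $\delta'\in(0,1)$, independent of $p$, with $\rho E\ge\delta'$ on $\{\psi\le b',\ \rho\le4\}$.

Let $M=N+1$, $m>M/\alpha$, $T\ge1$, $h>0$, and set
$$H=\rho(E+h),\qquad G=(1/H-1/\delta')_+^M,\qquad\omega=e^{-\rho/T}.$$
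We have $\nabla\rho\cdot\nabla H=H/\rho+\frac12\rho|\nabla E|^2$, $\nabla\rho\cdot\nabla\chi=\nabla E\cdot\nabla\chi$, and $-dG/dH\ge MG/H$. Testing $\Delta\rho\le(N-1)/\rho$ with $\rho\,\omega\chi^{2m}G$ gives
$$\int\omega\chi^{2m}G\Big(M-N+\frac{M\rho^2|\nabla E|^2}{2H}\Big)\le2\int\rho\,\omega\chi^mG\,|\nabla E|\,|\nabla\chi^m|.$$
By Young's inequality,
\begin{align}
\int\omega\chi^{2m}G\le\int_{A\cap\{H<\delta'\}}\omega H^{1-M}|\nabla\chi^m|^2,\qquad A=\{a'\le\psi\le b'\}.\label{eq:cacc}
\end{align}
Let $A^+$ be the $1$-neighborhood of $A$. By \eqref{eq:holder} and $\int\psi\,d\bar\m<\infty$, we have $\int_{A^+}\omega\le CT$. For each dyadic $r\le1$, cover the part of $A\cap\{H<\delta'\}$ where $r^2/4<H\le r^2$ by $r$-balls $B$ centered in it, with bounded overlap. Their centers have $\rho\ge4$, so Lemma \ref{l:flow}(f) gives $H\le Cr^2$ on half of each $B$. By \eqref{eq:holder} and Young's inequality,
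$$r^2\fint_B|\nabla\chi^m|^2\le Cr^{2\alpha}\big(\inf_B\chi+r^\alpha\big)^{2m-2}\le\epsilon\inf_B\chi^{2m}+C_\epsilon r^{2m\alpha}.$$
So the right side of \eqref{eq:cacc} is at most
$$C\epsilon\sum_rr^{-2M}\int_{A^+\cap\{H\le Cr^2\}}\omega\chi^{2m}+C_\epsilon T\le C\epsilon\int_{A^+}\omega\chi^{2m}H^{-M}+C_\epsilon T.$$
As $H^{-M}\le C(G+1)$, a small $\epsilon$ gives $\int\omega\chi^{2m}G\le CT$. By Fatou's lemma this also holds for $h=0$.

Suppose now that $\rho E\le r^2$ at $y$, with $r$ small. Then $T:=\rho(y)\ge4$. Since $E$ is non-increasing along $v$-lines, $\rho E\le2r^2$ at $\Phi_{sv}y$ for $0\le s\le T$. There are $\gtrsim T/r$ disjoint $r$-balls centered on this segment. On each of them $\chi=1$, and $G\gtrsim r^{-2M}$ on half of it by Lemma \ref{l:flow}(f). Hence $r^{n-1-2M}\le C$. Since $n\le N$, this bounds $r$ from below and proves \eqref{eq:barrier}.

\emph{Step 3. Recurrence.} Take a line $\ell$ with $\psi(\ell)=1$, and form the closure of the set of isomorphism classes of pointed models with a function $\{(Y,\ell_s,\psi):s\in\R\}$. Here $\phi$ is normalized to vanish at the base point. By \eqref{eq:holder} this is a compact metrizable space. Moving the base point along its $v$-line is a continuous flow on it, and so has an invariant probability measure. In every element, $\psi$ is invariant and uniformly continuous, equals $1$ at the base point, satisfies \eqref{eq:barrier}, and has $\int\psi\,d\bar\m\le C$.

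Mark two more lines, each distributed according to $\psi\bar\m$. This gives a finite invariant measure on the space of models with three marked points. Apply Birkhoff's theorem to the events $d(\ell_s,\ell'_s)<q$, for rational $s,q$. For almost every element, almost every pair $\ell,\ell'$ in $P=\{\psi>0\}\subset\Lambda$ then has the following property:
\begin{align}
\text{if }q>\inf_sd(\ell_s,\ell'_s),\text{ then }\{s:d(\ell_s,\ell'_s)<q\}\text{ meets }TI\text{ for all large }T,\label{eq:recur}
\end{align}
for every non-degenerate interval $I$. We replace $(Y,\psi)$ by such an element and call its base point $o$.

\emph{Step 4. A distance between lines.} For $I=[a,b]$ let $e_I(\ell,\ell')=\max\{d(\ell_a,\ell'_b),d(\ell'_a,\ell_b)\}-|I|$, and define
$$R(\ell,\ell')^2=\sup_I\limsup_{T\to\infty}2T|I|\,e_{TI}(\ell,\ell').$$
Splitting $I$ in the ratio $\theta:1-\theta$ gives $R(\ell,\ell'')^2\le R(\ell,\ell')^2/\theta+R(\ell',\ell'')^2/(1-\theta)$. So $R$ satisfies the triangle inequality. Also $R(\ell,\ell')\ge|\phi'(\ell)-\phi'(\ell')|$, and commutativity gives $R(\ell,\Phi_w\ell)\le|w|$.

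Suppose $d(\ell_s,\ell'_s)<q$ for some $s$ in the middle third of a long interval $I=[a,b]$. The functions $d(\ell_a,\cdot)-t+a$ and $d(\cdot,\ell'_b)+t-b$ are non-negative and vanish at $\ell_s$ and $\ell'_s$, respectively. By Lemma \ref{l:flow}(f), both are at most $Cq^2/|I|$ at some common point. Adding them, and then exchanging the two lines, gives $|I|e_I\le Cq^2$. By \eqref{eq:recur},
\begin{align}
R(\ell,\ell')\le C\inf_sd(\ell_s,\ell'_s)\label{eq:Rlip}
\end{align}
for almost all pairs in $P$. By the triangle inequality, this holds for all pairs in a subset $P'\subset P$ of full measure. So $R|_{P'\times P'}$ extends to a continuous pseudometric $\bar R$ on $P$ that satisfies \eqref{eq:Rlip}.

Let $4c_0^2$ be the constant in \eqref{eq:barrier} for $a=\frac14$, $b=\frac12$. For $\psi(\ell)>\frac12$, put $f_\ell=\min\{\bar R(\ell,\cdot),c_0\}$. It equals $c_0$ where $0<\psi<\frac14$, and we extend it by $c_0$ to all of $Y$. It is invariant and locally Lipschitz, with $|\nabla f_\ell|\le1$ and $\nabla f_\ell\perp v$. By Lemma \ref{l:dist}(b), $(t,f_\ell):Y\to\R^2$ is $1$-Lipschitz, so
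\begin{align}
d(\ell_a,y)^2\ge(t(y)-a)^2+f_\ell(y)^2.\label{eq:lower}
\end{align}

\emph{Step 5. If $\psi(\ell)>\frac12$, then}
\begin{align}
f_\ell(y)=d(y,\{f_\ell=0\})\qquad\text{whenever }f_\ell(y)<c_0.\label{eq:isdist}
\end{align}
By continuity we may assume $\ell\in P'$. Write $f=f_\ell$. By \eqref{eq:lower} and the definition of $R$,
$$\min\{2T(d(\ell_{-T},\cdot)-t-T),\,c_0^2\}\to f^2\quad\text{a.e.\ as }T\to\infty.$$
These functions have Laplacian at most $2(N-1)+o(1)$ on bounded sets, so they are bounded in $H^1_{loc}$. Hence $\Delta f^2\le2(N-1)$.

Next let $\rho=d(\ell_0,\cdot)$ and $g=\sqrt{t^2+f^2}\le\rho$. Test $\Delta\rho\le(N-1)/\rho$ with $\eta(\rho/T)\zeta$, where $\zeta=(\epsilon/T-\rho+g)_+$ and $\eta$ is a cutoff supported in $[1,4]$ and equal to $1$ on $[2,3]$. For small $\epsilon$, \eqref{eq:barrier} confines the support to $\{\psi\ge\frac14,\ |t|\le4T\}$, which has measure at most $CT$. Since
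$$1-\nabla\rho\cdot\nabla g\ge1-|\nabla g|\ge\frac{f^2(1-|\nabla f|^2)}{2g^2},$$
we obtain
$$\frac1T\int_{\{\zeta>0\}}\eta(\rho/T)\,f^2(1-|\nabla f|^2)\,d\m\le C\epsilon.$$
If $\ell'\in P'$, $f(\ell')<c_0$ and $2<s<3$, then $T(\rho-g)(\ell'_{sT})\to0$ by the definition of $R$. Fatou's lemma gives $\int_{\{f<c_0\}}f^2(1-|\nabla f|^2)\,d\bar\m\le C\epsilon$. So $|\nabla f|=1$ a.e.\ on $\{0<f<c_0\}$, and $\Delta f$ is locally bounded above there. By Lemma \ref{l:dist}(c), $f$ can be decreased at unit rate from any point of this set until it vanishes. This proves \eqref{eq:isdist}.

\emph{Step 6. The zero set $S_\ell\subset\Lambda$ of $f_\ell$ is $\{\ell\}$.} It lies in the fiber of $\phi$ through $\ell_0$. We first show that if it contains some $\ell'\ne\ell$, then $\cH^1(S_\ell)>0$. Approximate $\ell$ and $\ell'$ by lines in $P'$, and join the first at time $0$ to the second at a large time $T$ by a geodesic. By \eqref{eq:lower}, $f_\ell$ is as small as we like along this geodesic. Project it to $\Lambda$, and stop it when it leaves a small fixed ball about $\ell_0$. A Hausdorff limit of these paths is a non-degenerate continuum in $S_\ell$.

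The fiber through $\ell_0$ is connected and unbounded, while $\{\psi\ge\frac14\}\cap\Lambda$ is bounded. So $f_\ell$ takes every value in $(0,c_0)$ on this fiber. The fiber is $\cH^2$-null, so by Eilenberg's inequality almost every level of $f_\ell$ in it is $\cH^1$-null. Take $\ell'$ in such a level, with small value $\epsilon$. Then $\psi(\ell')>\frac12$ by \eqref{eq:barrier}, and $S_{\ell'}$ lies in the same level, so $S_{\ell'}=\{\ell'\}$. By \eqref{eq:isdist} for $\ell'$, the set $S_\ell$ is within $\epsilon$ of the line $\ell'$, and so has diameter at most $4\epsilon$. Let $\epsilon\to0$.

By \eqref{eq:isdist}, the distance from $y$ to $\ell$ is therefore unchanged by the flow, for all $y$ and $\ell$ near $o$. Hence all $\Phi_{sv}$ are $3$-Lipschitz on a fixed neighborhood of $o$. On a tangent at $o$ they are globally Lipschitz, and so are isometries by Lemma \ref{l:flow}(e).
\end{proof}

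\begin{proposition}\label{p:noncomm}
No member of $\cM$ is commutative.
\end{proposition}

\begin{proof}
Otherwise, let $V\subset\R^k$ be a subspace of the largest dimension for which some commutative $Y\in\cM$ has all $\Phi_w$, $w\in V$, isometric. These $Y$ form a family. By Proposition \ref{p:isometry} and maximality, every unit vector of $W=V^\perp$ is rigid for it.

Fix $p\in Z$ and let $f$ be the distance to $\{\Phi_wp:w\in V\}$. It is invariant under $V$, so $\nabla f\in W$. On $\{f>0\}$, which contains $Z\setminus\{p\}$, we have $|\nabla f|=1$ and $\Delta f\le(N-1)/f$. By Proposition \ref{p:eikonal}, $f$ is locally constant on $Z\setminus\{p\}$. Thus $f$ is a non-constant continuous function with countably many values on the connected space $Z$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{th:four}}\label{s:four}

Almost every $x\in U$ is a density point of a set on which the bounds \eqref{eq:density} hold uniformly at small scales. So by Lemma \ref{l:tangent}, the tangents at a.e.\ $x\in U$ are Ahlfors $n$-regular $k$-models. If $n=k$, their fibers are discrete and connected by Lemma \ref{l:flow}. They are then flat, and $U$ is $n$-rectifiable. If $n\ne k$, they are not flat. Then $k\ge2$, and the fibers are non-degenerate connected sets of dimension $n-k$, so $n\ge k+1$. It remains to show that $\cM$ is empty. Suppose $Y\in\cM$.

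Let $\Gamma$ be the group of homeomorphisms $\Phi_{w_m}\cdots\Phi_{w_1}$ of $Z$ with $\sum w_i=0$. It preserves $\nu_0$, and scaling the $w_i$ joins each element to the identity within $\Gamma$. By Proposition \ref{p:noncomm}, $\Gamma$ is non-trivial. Since $n-k<2$, the topological dimension of $Z$ is $1$.

We claim that $\Gamma$ fixes the vertex of every simple triod $T\subset Z$. We use standard facts about continua \cite{kuratowski,nadler}. An isotopy restricts to a map $T\times[0,1]\to Z$, which factors as a monotone map onto a space $D$ followed by a light map. The space $D$ is a unicoherent Peano continuum of dimension $1$, hence a dendrite, and so it has countably many branch points. Each $T\times\{s\}$ embeds in $D$. So the path of the vertex has countable image and is constant.

Let $J$ be a component of the open set of points moved by $\Gamma$. It is locally compact, locally connected, and contains no simple triod, so it is a $1$-manifold. It has no boundary, since isotopies fix boundary points. Parametrized by $\nu_0$-length, $J$ is an interval or a circle on which $\Gamma$ acts non-trivially by translations. So $J$ is a circle or all of $\R$. No arc of $Z$ can leave $J$, since arcs have finite measure. Thus $J=Z$. As $Z$ is unbounded, $Z=\R$, and the path connected group $\Gamma$ consists of all translations.

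Define $\tau_s(\Phi_xz)=\Phi_x(z+s)$. These maps commute with every $\Phi_w$. Also, in every member of $\cM$, any two points are joined by a finite chain of segments of $v$-lines with varying $v$. By compactness of $\cM$, there is $L$ such that for all $y,y'$ some chain of length at most $Ld(y,y')$ goes from $y$ to within $\frac12d(y,y')$ of $y'$. Iterating shows that $\tau_s$ is $2L$-Lipschitz. By Lemma \ref{l:flow}(e), it is an isometry.

Fix $o\in Z$ and affinely independent unit vectors $v_0,\dots,v_k$. For $\lambda\ge0$ put
$$u_j(y)=\min_{|s|\le1}\big(d(\tau_s\Phi_{-v_j}o,\,y)+\lambda s\big).$$
Near $o$ we have $|\nabla u_j|=1$ and $\Delta u_j\le C$. When $\lambda=0$, $u_j=|\phi+v_j|$ near $o$, and the minimum is attained at a single $s$ close to $0$. So for small $\lambda$ and $s$, on a fixed neighborhood of $o$,
\begin{align}
u_j\circ\tau_s=u_j+\lambda s.\label{eq:equiv}
\end{align}
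Hence $\nabla u_j=b_j\circ\phi$ and $u_j-u_0=g_j\circ\phi$, for unit vector fields $b_j$ and Lipschitz functions $g_j$ near $0\in\R^k$. As $\lambda\to0$, the unit fields $\nabla u_j$ converge weakly, hence strongly, to $\nabla|\phi+v_j|$. So we may fix $\lambda>0$ for which $\nabla g_1,\dots,\nabla g_k$ are linearly independent on a set of positive measure.

By Lemma \ref{l:flow}(d), each $\Delta g_j$ is a measure. So $\nabla g_j\in W^{\sigma-1,1}_{loc}$, and for a.e.\ $x$,
$$\fint_{B(x,r)}|\nabla g_j-\nabla g_j(x)|=O(r^{\sigma-1}).$$
Choose such an $x$ at which the $\nabla g_j$ are independent. Since $b_0$ and $b_j=b_0+\nabla g_j$ are unit vectors, $2b_0\cdot\nabla g_j=-|\nabla g_j|^2$. These $k$ linear equations give $|b_0-b_0(x)|\le C\sum_j|\nabla g_j-\nabla g_j(x)|$. For $y\in Z_x$ near $o$, the Poincar\'e inequality applied to $u_0-b_0(x)\cdot\phi$ now yields
$$\Omega_{u_0}(y,r)=O(r^\sigma).$$
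On the other hand, $B(y,r)$ meets each fiber over $B(x,r/2)$ in a set of measure $\gtrsim r^{n-k}$. On such a fiber affine functions are constant, while by \eqref{eq:equiv} $u_0$ grows at rate $\lambda$ with respect to the fiber measure. So $\Omega_{u_0}(y,r)\gtrsim\lambda r^{n-k}$. This contradicts $\sigma>n-k$. \qed

\subsection{Proof of Theorem \ref{th:gap}}

By Lemma \ref{l:flow}(b) and Bishop--Gromov, a $k$-model has $k\le N$, and its fibers have Hausdorff dimension at most $N-k$. So it is flat if $k>N-1$. By Lemma \ref{l:tangent}, it suffices to show that for small $\epsilon$ no chart has dimension $k\le N-1$.

Suppose $U$ is such a chart. Choose a compact $F\subset U$ of positive measure with $\m(B(x,r))\le Ar^n$ for $x\in F$ and $r\le1$. For $L\ge2$ put
$$D_L(x,r)=\log\frac{\m(B(x,r/L))/v_{K,N}(r/L)}{\m(B(x,Lr))/v_{K,N}(Lr)}\ge0.$$
On $F$, the sum $\sum_{i=1}^mD_L(x,L^{-2i})$ telescopes and is at most $2m\epsilon\log L+O(1)$. So $\fint_FD_L(\cdot,r_i)\le3\epsilon\log L$ along a sequence $r_i\to0$. By Fubini, doubling and Fatou's lemma,
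$$\liminf_{i\to\infty}\fint_{B(x,r_i)}1_F\,D_L(\cdot,r_i)\le C(N_0)\,\epsilon\log L$$
for a set of $x\in F$ of positive measure. A suitable tangent at a typical such point is a $k$-model with $\fint_{B(o,1)}D_L(\cdot,1)\le C(N_0)\,\epsilon\log L$.

If this happens for every $\epsilon=1/j$, with parameters $N_j\le N_0$, take $L=j$ and pass to a limit by Lemma \ref{l:tangent}. We get a $k$-model satisfying $\MCP(0,N)$, with $N=\lim N_j\ge k+1$, in which $\m(B(y,r))/r^N$ does not depend on $r$ for $y\in B(o,1)$. Letting $r\to\infty$ shows that it does not depend on $y$ either. A tangent at $o$ is then a $k$-model with $\m(B(y,r))=cr^N$ for all $y$ and $r$. By Li's theorem it is $N$-rectifiable, so its chart has dimension at least $N$. This contradicts $k\le N-1$. \qed

\end{document}
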